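# Optimal control of multi-agent systems from random projections of bounded dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ agents in $\mathbb R^d$, coupled by averaged pair interactions that are Lipschitz and commute with orthogonal maps. We prove that their optimal control problems can be solved to accuracy $\varepsilon$ in a Gaussian projection of dimension $O(\varepsilon^{-2}\log^2(1/\varepsilon))$, whatever $N$ and $d$. This is sharp up to the logarithm, and no convexity is assumed. A control found in low dimension is carried back by one fixed isometry per agent, so budget and sparsity constraints are kept exactly. For the Cucker–Smale model we obtain nearly time-optimal controls acting on one agent at a time, from a dimension that is also independent of the budget.

## Introduction

Bongini, Fornasier, Junge and Scharf [2] proposed a principle which they called a meta-theorem. When particles interact through smooth functions of their distances, a low-dimensional representation should suffice, with high probability, to find nearly optimal controls. Their evidence concerned the Cucker–Smale model [6],

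$$\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N a(|x_i-x_j|)(v_j-v_i)+u_i,\qquad \sum_{i=1}^N|u_i|\le\theta. \tag{0.1}$$

They ran the greedy feedback of [4] in a Johnson–Lindenstrauss projection [13] of dimension $k$. They showed that acting on the agents it selects brings the original system to consensus.

This leaves the principle open in two respects. Their bound on $k$ is exponential in $N$, although the trajectories stay in the span of the $2N$ initial vectors. Also, the greedy feedback optimizes only the instantaneous decay of the velocity variance, so no comparison with the solution of an optimal control problem is obtained.

Without control, Fornasier, Haškovec and Vybíral [9] proved that $k$ may be logarithmic in $N$. Their argument needs trajectories that are fixed before the random matrix $M$ is drawn, whereas an optimizer working in low dimension can exploit any distortion of $M$. Dimensions independent of the number of points are known for Max-Cut [14, 5] and for clustering [15]. There a solution is a partition, which makes sense in every dimension. A reduced control consists of vectors in $\mathbb R^k$, and no single linear map can carry these back (Remark 3.5). For some convex problems a high-dimensional solution can be recovered through duality [18], but our problems are not convex.

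We prove the meta-theorem for systems with averaged pair interactions. The precise form is Theorem 3.4.

**Theorem 0.1.** *Fix the number of state vectors per agent, and bounds on the Lipschitz constants, the time horizon, and the mean-square size of the data and of the control impulses. Let $M\in\mathbb R^{k\times d}$ be Gaussian, with*

$$k\ge C\varepsilon^{-2}\big(\log^2(1/\varepsilon)+\log(1/\delta)\big).$$

*With probability at least $1-\delta$ there are linear isometries $U_1,\dots,U_N:\mathbb R^k\to\mathbb R^d$, depending only on $M$ and the initial data, such that for all systems and costs within these bounds:*

- *(a) the optimal values in dimensions $k$ and $d$ differ by at most $\varepsilon$;*
- *(b) every reduced control $w$ and its lift $u_i(t)=U_iw_i(t)$ have the same cost up to $\varepsilon$.*

*The constant $C$ depends neither on $N$ nor on $d$.*

When $k\ll\log N$, the matrix $M$ may collapse many pairs of agents. We therefore replace the Johnson–Lindenstrauss Lemma by a different statement. Up to a small error, $M$ acts on each agent as an orthogonal map, and the average of these $N$ maps is almost orthogonal. Such a family of maps turns out to be an approximate symmetry of the dynamics at every state, and hence under every control.

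The constant in Theorem 0.1 grows with the horizon, while consensus in (0.1) takes time of order $N/\theta$. Dispersive estimates remove this dependence (Theorem 4.1).

**Theorem 0.2.** *For bounded data and a short-range kernel $a$, a dimension independent of $N$, $d$ and $\theta$ suffices to reach the consensus region of (0.1) within $\varepsilon N/\theta$ of the minimal time, acting on one agent at a time.*

When $\theta/N$ is small, as it is for fixed $\theta$ and large $N$, the minimum is over all admissible controls, and we also determine its asymptotics. For other budgets it is over controls whose total impulse on each agent is below an arbitrary prescribed constant. We have not removed this restriction. It is automatically met by controls that push agents toward the mean velocity.

Section 1 describes the models, and Section 2 proves the statement on random projections. Sections 3 and 4 prove the two theorems. Section 5 gives lower bounds on the dimension, and the Appendix collects auxiliary lemmas.

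## 1. The models

We write $\operatorname{av}_i=\frac1N\sum_i$ and $\operatorname{av}_{ij}=\frac1{N^2}\sum_{i,j}$. The Euclidean or Frobenius norm is $|\cdot|$, and the operator norm is $|\cdot|_{\rm op}$. For a configuration $z=(z_1,\dots,z_N)$ we set

$$\|z\|=(\operatorname{av}_i|z_i|^2)^{1/2},\qquad \|z\|_1=\operatorname{av}_i|z_i|.$$

We identify $\mathbb R^k$ with the first $k$ coordinates of $\mathbb R^d$. A *Gaussian projection* is a $k\times d$ matrix with independent $\mathcal N(0,1/k)$ entries. Up to Section 3, $C$ denotes absolute constants.

The state of an agent is a matrix $z_i\in\mathbb R^{d\times p}$. For instance, $p=2$ for a position and a velocity. Given a unit vector $b\in\mathbb R^p$ and controls $u_i\in L^1(0,T;\mathbb R^d)$, we consider

$$\dot z_i=\mathcal F_i(z)+u_ib^T,\qquad \mathcal F_i(z)=\operatorname{av}_jf_{ij}(z_i,z_j). \tag{1.1}$$

The interactions may differ from pair to pair. We assume that

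- (A1) $f_{ij}(Qy,Qy')=Qf_{ij}(y,y')$ for all $Q\in O(d)$;
- (A2) $|f_{ij}(y,y')-f_{ij}(\tilde y,\tilde y')|\le L(|y-\tilde y|+|y'-\tilde y'|)$.

Apply (A1) to the reflection in the span of the columns of $y$ and $y'$. This shows that the columns of $f_{ij}(y,y')$ lie in that span. Hence (1.1) restricts to states and controls in $\mathbb R^k$, and we call the restriction the *reduced system*. Its states are denoted by $\zeta$ and its controls by $w$.

We have $\mathcal F(0)=0$, and $\mathcal F$ is $2L$-Lipschitz for $\|\cdot\|$. Gronwall's lemma gives

$$\|z(t)\|\le\big(\|z(0)\|+\mathcal I(u)\big)e^{2Lt},\qquad \mathcal I(u):=\Big(\operatorname{av}_i\Big(\int_0^T|u_i|\,dt\Big)^2\Big)^{1/2}. \tag{1.2}$$

**Definition 1.1.** The *pair distance* between two configurations is

$$\Delta(z,\zeta)=\Big(\operatorname{av}_{ij}\min_{Q\in O(d)}\big(|z_i-Q\zeta_i|^2+|z_j-Q\zeta_j|^2\big)\Big)^{1/2}.$$

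This is a pseudometric, with $\Delta(z,\zeta)\le\sqrt2\|z-\zeta\|$ and $\Delta(Qz,z)=0$. Any average $\operatorname{av}_{ij}h_{ij}(z_i,z_j)$ of uniformly Lipschitz, $O(d)$-invariant functions is Lipschitz for $\Delta$.

For (0.1), let $v_i^\perp=v_i-\operatorname{av}_jv_j$ and

$$X=\tfrac12\operatorname{av}_{ij}|x_i-x_j|^2,\qquad V=\|v^\perp\|^2,\qquad \mathcal G=\sqrt V-\int_{\sqrt X}^\infty a(\sqrt{2N}r)\,dr.$$

The *consensus region* is $\{\mathcal G\le0\}$. If $a$ is positive, non-increasing and Lipschitz, an uncontrolled solution starting there satisfies $V(t)\to0$ ([11]; see also [2, Section 1]). Both $\sqrt X$ and $\sqrt V$ are $1$-Lipschitz for $\Delta$. Hence, for integrable $a$, the function $\mathcal G$ is $(1+a(0))$-Lipschitz, whatever $N$.

## 2. A Johnson–Lindenstrauss Lemma with one rotation per agent

**Definition 2.1.** A family $O=(O_1,\dots,O_N)$ in $O(d)$ acts by $(Oz)_i=O_iz_i$. Its *twist* is

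$$\omega(O)=\max_{|\xi|=1}\big(\operatorname{av}_i|O_i\xi-\xi|^2\big)^{1/2}.$$

For $R>0$ we set

$$\mathsf d_R(z,\zeta)=\min\big\{\|z-OQ\zeta\|+R\,\omega(O):\ O\in O(d)^N,\ Q\in O(d)\big\}.$$

A small twist does not force any $O_i$ to be near the identity. Reflections along $N$ orthogonal directions have twist $2/\sqrt N$.

Since $|O_i\xi-\xi|=|O_i^T\xi-\xi|$, we have $\omega(O^T)=\omega(O)$. Also $\omega(QOQ^T)=\omega(O)$ and $\omega(OO')\le\omega(O)+\omega(O')$. It follows that $\mathsf d_R$ is a pseudometric, with $\mathsf d_R(z,Qz)=0$ and $\mathsf d_R(z,\zeta)\le\|z-\zeta\|$.

**Theorem 2.2.** *There is an absolute constant $C_0\ge1$ such that the following holds with $\varepsilon_k=C_0\,p\log k/\sqrt k$. Let $2\le k\le d$, let $\|z\|\le R$, and let $M$ be a Gaussian projection. Then $\mathbb E\,\mathsf d_R(z,Mz)\le R\varepsilon_k$, and for $s>0$*

$$\mathbb P\big(\mathsf d_R(z,Mz)>R(\varepsilon_k+s/\sqrt k)\big)\le e^{-s^2/2}.$$

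We factor $M$ into about $\log k$ maps. The $j$-th factor turns each agent by an angle of about $\sqrt{2^j/k}$. It acts only on a part of the data that is spread over about $2^j$ directions, so its twist is about $k^{-1/2}$. The first step below is a log-determinant potential argument as in [1]. The second is a block form of Bartlett's decomposition of a Gaussian matrix.

*Proof.* By scaling we take $R=1$.

*First step: a flag adapted to the data.* We choose orthonormal vectors $\varphi_1,\dots,\varphi_k$ recursively. Let $P_r$ be the orthogonal projection onto $\{\varphi_1,\dots,\varphi_r\}^\perp$, with $P_0=I$, and put

$$S_{i,r}=P_rz_i\,(k^{-1}I+z_i^TP_rz_i)^{-1}z_i^TP_r.$$

Let $\lambda_r$ be the largest eigenvalue of $\operatorname{av}_iS_{i,r}$. Let $\varphi_{r+1}$ be a corresponding unit eigenvector in the range of $P_r$. The determinant formula for a rank-one update gives

$$\frac{\det(k^{-1}I+z_i^TP_{r+1}z_i)}{\det(k^{-1}I+z_i^TP_rz_i)}=1-\varphi_{r+1}^TS_{i,r}\varphi_{r+1}.$$

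Take logarithms, use $\log(1-x)\le-x$, average over $i$ and sum over $r$. By Jensen's inequality,

$$\sum_{r<k}\lambda_r\le\operatorname{av}_i\log\det(I+kz_i^Tz_i)\le p\log(1+k).$$

Let $J=\lfloor\log_2k\rfloor$, $r_0=0$ and $r_J=k$. For $0<j<J$, let $r_j$ minimize $\lambda_r$ over $2^{j-1}\le r<2^j$. Put $m_j=r_{j+1}-r_j$ and $k_j=k-r_j$. For $j<J$ we have $k_j\ge k/2$ and $m_j\le2^{j+2}$, and therefore

$$\sum_{j<J}m_j\lambda_{r_j}\le8p\log(1+k). \tag{2.1}$$

Let $E_j=\operatorname{span}(\varphi_1,\dots,\varphi_{r_j})$ and $B_j=E_{j+1}\cap E_j^\perp$. None of these objects depends on $M$.

*Second step: factorization of $M$.* Starting from $M_0=M$, we define Gaussian maps $M_j:E_j^\perp\to\mathbb R^{k_j}$ with entries of variance $1/k_j$. Let $H_j$ be the restriction of $M_j$ to $B_j$. Write its polar decomposition as $H_j=Y_jW_j$, where $W_j=(H_j^TH_j)^{1/2}$. Choose an isometry $Y_j'$ from $\mathbb R^{k_{j+1}}$ onto the orthogonal complement of the range of $Y_j$, measurably in $H_j$. With $c_j=\sqrt{k_{j+1}/k_j}$, define

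$$G_j=Y_j^TM_j|_{E_{j+1}^\perp},\qquad c_jM_{j+1}=Y_j'^TM_j|_{E_{j+1}^\perp}.$$

By rotation invariance, these two maps are independent of each other and of $H_j$, and they have independent $\mathcal N(0,1/k_j)$ entries. At the last step $c_{J-1}=0$, and we put $M_J=0$. For $\xi\in B_j$ and $\xi'\in E_{j+1}^\perp$,

$$|M_j(\xi+\xi')|^2=|W_j\xi+G_j\xi'|^2+|c_jM_{j+1}\xi'|^2. \tag{2.2}$$

Let $A_j$ be the identity on $E_j$, and let

$$A_j=\begin{pmatrix}W_j&G_j\\0&c_jI\end{pmatrix}\quad\text{on }E_j^\perp=B_j\oplus E_{j+1}^\perp.$$

Iterating (2.2) gives $|M\xi|=|A_{J-1}\cdots A_0\xi|$ for all $\xi\in\mathbb R^d$. Hence $M=QA_{J-1}\cdots A_0$ for some $Q\in O(d)$. With $z^{(j)}=A_{j-1}\cdots A_0z$, we obtain

$$\mathsf d_1(z,Mz)\le\sum_{j<J}\mathsf d_1(z^{(j+1)},z^{(j)}). \tag{2.3}$$

The component of $z_i^{(j)}$ in $E_j^\perp$ is $\sqrt{k_j/k}\,P_{r_j}z_i$, which is deterministic.

*Third step: one factor.* Fix $j<J$, drop it from $A_j,W_j,G_j,c_j,m_j$, and write $\lambda=\lambda_{r_j}$. Let the columns of $F_i$ be the left singular vectors of $P_{r_j}z_i$ whose singular values exceed $k^{-1/2}$. There are at most $p$ of them, and $F_iF_i^T\preceq2S_{i,r_j}$. Thus $\Sigma=\operatorname{av}_iF_iF_i^T$ satisfies

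$$\operatorname{tr}\Sigma\le p,\qquad|\Sigma|_{\rm op}\le2\lambda.$$

Put $D_i=(A-I)F_i$ and $\nu_i=|F_i^TA^TAF_i-I|_{\rm op}$. By (2.2), on $E_j^\perp$ the matrix $A^TA$ is the conditional expectation of $M_j^TM_j$ given $H_j$ and $G_j$. Hence $\mathbb EA^TA=I$. By Jensen's inequality and (G4) of the Appendix, $\mathbb E\nu_i^2\le4p^2/k$.

Apply Lemma 6.1 in $E_j^\perp$ to $F_i$ and $AF_i$, and extend the resulting orthogonal map $O_i$ by the identity on $E_j$. If $F_i$ has no columns, take $O_i=I$. Let $e_i$ be the part of $z_i^{(j)}$ orthogonal to $E_j$ and to the columns of $F_i$. It is deterministic, and $|e_i|^2\le p/k$. Since

$$|(A-O_i)z_i^{(j)}|\le\nu_i|z_i|+|Ae_i|+|e_i|,$$

we get

$$\mathbb E\|z^{(j+1)}-Oz^{(j)}\|^2\le Cp^2/k. \tag{2.4}$$

It remains to bound the twist. The matrix $A-I$ is the sum of the block $G$ and a block diagonal matrix of norm at most $\beta=\max(|W-I|_{\rm op},1-c)$. By (G3) and $1-c\le m/k_j\le1$, we have $\mathbb E\beta^2\le Cm/k$. Put $\delta_i=(|GF_i|_{\rm op}-\sqrt{m/k_j})_+$. By (G1) and (G2),

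$$\mathbb E\delta_i^2\le Cp/k,\qquad\mathbb E|G\Sigma^{1/2}|_{\rm op}^2\le C(p+m\lambda)/k.$$

For every unit vector $\xi$,

$$\operatorname{av}_i|D_i^T\xi|^2\le|(A-I)\Sigma^{1/2}|_{\rm op}^2\le4\lambda\beta^2+2|G\Sigma^{1/2}|_{\rm op}^2,$$

$$\operatorname{av}_i|D_i|_{\rm op}^2|F_i^T\xi|^2\le4\lambda\big(\beta+\sqrt{m/k_j}\big)^2+2\operatorname{av}_i\delta_i^2.$$

The right-hand sides do not depend on $\xi$. Lemma 6.1 therefore yields

$$\mathbb E\,\omega(O)^2\le C(m\lambda+p^2)/k. \tag{2.5}$$

*Fourth step: summation and concentration.* By (2.1), (2.3)–(2.5) and the Cauchy–Schwarz inequality,

$$\mathbb E\,\mathsf d_1(z,Mz)\le C\sqrt{\frac Jk\big(8p\log(1+k)+Jp^2\big)}\le\varepsilon_k.$$

Finally, $|\mathsf d_1(z,Mz)-\mathsf d_1(z,M'z)|\le\|(M-M')z\|\le|M-M'|$. The tail bound follows from (G1). ∎

## 3. Dimension reduction of optimal control problems

We first show that a family of small twist almost commutes with the dynamics.

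**Lemma 3.1.** *For every family $O$ and every configuration $y$,*

$$\|\mathcal F(Oy)-O\mathcal F(y)\|\le4L\,\omega(O)\|y\|,\qquad\Delta(Oy,y)\le\sqrt2\,\omega(O)\|y\|.$$

*Proof.* Write $\omega=\omega(O)$. We compare the pair $(O_iy_i,O_jy_j)$ with the image of $(y_i,y_j)$ under the single map $O_iO_j$. Averaging first over $j$ in the first line, and first over $i$ in the second, we find

$$\operatorname{av}_{ij}|O_iy_i-O_iO_jy_i|^2=\operatorname{av}_{ij}|(O_j-I)y_i|^2\le\omega^2\|y\|^2,$$

$$\operatorname{av}_{ij}|O_jy_j-O_iO_jy_j|^2=\operatorname{av}_{ij}|(O_i-I)O_jy_j|^2\le\omega^2\|y\|^2.$$

This proves the second claim. Put $g_{ij}=f_{ij}(y_i,y_j)$. By (A1) and (A2), the same estimates show that $\mathcal F(Oy)$ is within $2L\omega\|y\|$ of $(O_i\operatorname{av}_jO_jg_{ij})_i$.

For any matrix $\Xi$ with $|\Xi|=1$,

$$\langle\Xi,\operatorname{av}_j(O_j-I)g_{ij}\rangle=\operatorname{av}_j\langle(O_j^T-I)\Xi,g_{ij}\rangle\le\omega\,(\operatorname{av}_j|g_{ij}|^2)^{1/2}.$$

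Since $|g_{ij}|\le L(|y_i|+|y_j|)$, removing $O_j$ costs at most another $2L\omega\|y\|$. ∎

From now on $\Lambda=(1+LT)e^{2LT}$.

**Proposition 3.2.** *Let $z$ and $\zeta$ solve (1.1), with controls $u$ and $w$ related by $u_i=O_iQw_i$. Assume $\|\zeta(0)\|\le2R$ and $\mathcal I(w)\le R$. Then for $t\le T$*

$$\|z(t)-OQ\zeta(t)\|+\Delta(z(t),\zeta(t))\le C\Lambda\big(\|z(0)-OQ\zeta(0)\|+R\,\omega(O)\big).$$

*Proof.* The controls cancel in the equation for $e=z-OQ\zeta$, which reads

$$\dot e=[\mathcal F(z)-\mathcal F(OQ\zeta)]+[\mathcal F(OQ\zeta)-O\mathcal F(Q\zeta)].$$

By Lemma 3.1 and (1.2), $\|\dot e\|\le2L\|e\|+12LR\,\omega(O)e^{2Lt}$. Hence

$$\|e(t)\|\le e^{2Lt}\big(\|e(0)\|+12LtR\,\omega(O)\big).$$

To conclude, use $\Delta(z,\zeta)\le\sqrt2\|e\|+\sqrt2\,\omega(O)\|\zeta\|$. ∎

We also need to know that a controller gains little by using all $d$ directions. For this we project one fixed trajectory by an auxiliary matrix, in the spirit of [9].

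**Proposition 3.3.** *Let $z$ solve (1.1) with $\|z(0)\|\le2R$ and $\mathcal I(u)\le R$, and let $M'$ be a Gaussian projection. Let $u_i'(t)$ be $M'u_i(t)$ rescaled to length $|u_i(t)|$, with a fixed direction in $\mathbb R^k$ if $M'u_i(t)=0$. Let $z'$ be the reduced solution with control $u'$ and initial datum $M'z(0)$. Then*

$$\mathbb E\sup_{t\le T}\Delta(z(t),z'(t))\le C\Lambda R\varepsilon_k.$$

*Proof.* Fix $t,i,j$. The columns of $z_i$, $z_j$ and $f_{ij}(z_i,z_j)$ lie in a subspace of dimension at most $2p$. By Lemma 6.1 and (G4), on this subspace $M'$ is within operator distance $\nu$ of an element of $O(d)$, where $\mathbb E\nu^2\le6p^2/k$. By (A1) and (A2),

$$|f_{ij}(M'z_i,M'z_j)-M'f_{ij}(z_i,z_j)|\le2L\nu(|z_i|+|z_j|).$$

Consequently, at each time,

$$\mathbb E\Delta(z,M'z)\le\frac{Cp}{\sqrt k}\|z\|,\qquad\mathbb E\|\mathcal F(M'z)-M'\mathcal F(z)\|\le\frac{CpL}{\sqrt k}\|z\|. \tag{3.1}$$

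Also $\mathbb E|u_i'-M'u_i|^2\le2|u_i|^2/k$, so $\mathbb E\,\mathcal I(u'-M'u)\le R\sqrt{2/k}$ by Minkowski's inequality. Gronwall's lemma gives

$$\sup_{t\le T}\|z'-M'z\|\le e^{2LT}\mathcal I(u'-M'u)+\int_0^Te^{2L(T-t)}\|\mathcal F(M'z)-M'\mathcal F(z)\|\,dt.$$

By (1.2), the expectation of the right-hand side is at most $Cp\Lambda R/\sqrt k$.

It remains to make the first bound in (3.1) uniform in time. Let $\ell_i(t)=\int_0^t|\dot z_i|$, so that $\|\ell(T)\|\le3Re^{2LT}$. Divide $[0,T]$ into $k$ intervals $[t_n,t_{n+1}]$ on which $\|\ell\|^2$ increases by equal amounts. Each $\ell_i$ is nonnegative and non-decreasing, so

$$\|\ell(t_{n+1})-\ell(t_n)\|\le\|\ell(T)\|/\sqrt k.$$

By Minkowski's inequality, the same bound holds in expectation for the lengths of the curves $M'z_i$. Hence

$$h_n(M')=\sup_{t_n\le t\le t_{n+1}}\Delta(z(t),M'z(t))$$

has mean at most $Cp\Lambda R/\sqrt k$. It is a $C\Lambda R$-Lipschitz function of $M'$. So (G1) gives $\mathbb E\max_nh_n\le C\Lambda R(p+\sqrt{\log k})/\sqrt k$, which completes the proof. ∎

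We consider costs of the form

$$\mathcal J(u)=\Psi(z(\cdot))+\mathcal P\big(|u_1(\cdot)|,\dots,|u_N(\cdot)|\big).$$

Here $\Psi$ is $K$-Lipschitz for $\sup_{t\le T}\Delta$ on paths with $\|z(t)\|\le3Re^{2LT}$. The penalty $\mathcal P$ is an arbitrary functional with values in $[0,\infty]$, which is finite for some control and infinite when $\mathcal I(u)>R$. It can encode an $\ell_1$ budget, a bound on the number of active agents, or a fixed set of leaders. We write $\mathcal J_k(w)$ for the same cost in the reduced system.

**Theorem 3.4.** *Let $2\le k\le d$, $\|z(0)\|\le R$ and $\varepsilon_k\le\varepsilon\le1$. Let $\zeta(0)$ be a configuration in $\mathbb R^k$, and suppose that*

$$\|z(0)-OQ\zeta(0)\|+R\,\omega(O)\le R\varepsilon. \tag{3.2}$$

*For $\zeta(0)=Mz(0)$ and $\varepsilon=\varepsilon_k+s/\sqrt k$, such $O$ and $Q$ exist with probability at least $1-e^{-s^2/2}$.*

*Let $U_i$ be the restriction of $O_iQ$ to $\mathbb R^k$. Then the following hold for every system (1.1), every $T$ and every cost.*

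*(a) For every reduced control $w$ with $\mathcal I(w)\le R$, the lift $(Uw)_i=U_iw_i$ gives*

$$\sup_{t\le T}\Delta(z(t),\zeta(t))\le C\Lambda R\varepsilon. \tag{3.3}$$

*(b) For every control $u$ with $\mathcal I(u)\le R$, there is a reduced control $w$ that satisfies (3.3) and has $|w_i(t)|=|u_i(t)|$ for all $i,t$.*

*(c) We have $|\inf\mathcal J-\inf\mathcal J_k|\le CK\Lambda R\varepsilon$. For every reduced control $w$,*

$$\mathcal J(Uw)-\inf\mathcal J\le\mathcal J_k(w)-\inf\mathcal J_k+CK\Lambda R\varepsilon.$$

*Proof.* The probability estimate is Theorem 2.2. By (3.2), $\|\zeta(0)\|\le2R$, so (a) follows from Proposition 3.2.

For (b), let $\hat z$ be the solution in $\mathbb R^d$ with initial datum $\zeta(0)$ and controls $Q^TO_i^Tu_i$. Proposition 3.2 gives $\sup_t\Delta(z,\hat z)\le C\Lambda R\varepsilon$.

Apply Proposition 3.3 to $\hat z$ with a fresh Gaussian projection $M'$. We obtain a reduced solution $z'$ with control $u'$, starting from $M'\zeta(0)$. The restriction of $M'$ to $\mathbb R^k$ is a $k\times k$ Gaussian projection, so Theorem 2.2 applies to $\zeta(0)$ with $d=k$. By Markov's inequality, there are a realization of $M'$, a family $O'\in O(k)^N$ and a map $Q'\in O(k)$ such that

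$$\sup_t\Delta(\hat z,z')\le C\Lambda R\varepsilon_k,\qquad\|M'\zeta(0)-O'Q'\zeta(0)\|+R\,\omega(O')\le6R\varepsilon_k.$$

Set $w_i=Q'^TO_i'^Tu_i'$. This control takes values in $\mathbb R^k$ and has the same magnitudes as $u$. By Proposition 3.2, its trajectory from $\zeta(0)$ stays within pair distance $C\Lambda R\varepsilon_k$ of $z'$. The triangle inequality proves (b).

The constructions in (a) and (b) leave $\mathcal P$ unchanged, and change $\Psi$ by at most $CK\Lambda R\varepsilon$. This gives (c). ∎

**Remark 3.5.** The lift has to depend on the agent. Take $p=1$, $f_{ij}=0$, $T=1$ and orthonormal initial states. The reduced control $w_i=-Mz_i(0)$ brings all agents to the origin. If it is lifted by one linear map, whose range has dimension at most $k$, then $\|z(1)\|^2\ge1-k/N$.

**Remark 3.6.** Condition (3.2) involves only the initial data. It can thus be checked before the system is run, unlike the hypotheses on $M$ in [2]. The proof of Theorem 2.2 constructs $O$ and $Q$, with the stated expected error, from eigenvector computations and polar decompositions. Once they are known, the lift needs no further observation in high dimension.

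## 4. Nearly time-optimal sparse control of the Cucker–Smale model

Let $a$ be positive, non-increasing and Lipschitz, with

$$a(r)\le a_1(1+r)^{-1-\alpha}\quad\text{for some }\alpha\in(0,1].$$

This covers the kernels $(1+r^2)^{-\beta}$ for all $\beta>1/2$, which is the range where consensus can fail. Assume $|x_i(0)|,|v_i(0)|\le\rho$. In this section $C$ depends only on $a$ and $\rho$. We write $a_{ij}=a(|x_i-x_j|)$, $x_{ij}=x_i-x_j$, and likewise for other differences.

Put $\kappa=\theta/N$. A control is *admissible* if $\|u(t)\|_1\le\kappa$, and *sparse* if it acts on at most one agent at each time. Let $T^*$ be the infimum of the times at which admissible controls reach the consensus region. Let $T_B^*$ be the same infimum over admissible controls with $\int|u_i|\,dt\le B$ for every $i$.

**Theorem 4.1.** *Given $a$ and $\rho,B,\varepsilon,s>0$, there are $k_0$ and $\kappa_0>0$ with the following property. For all $N$, all $\theta>0$ and all $d\ge k\ge k_0$, with probability at least $1-e^{-s^2/2}$, there is a sparse admissible control which*

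- *(a) reaches the consensus region by time $T_B^*+\varepsilon N/\theta$, and by time $T^*+\varepsilon N/\theta$ if $\theta/N\le\kappa_0$;*
- *(b) has the form $u_i=U_iw_i$, except on a final interval of length at most $\varepsilon N/\theta$, where the reduced control $w$ depends on the initial data only through $(Mx(0),Mv(0))$.*

The final interval is handled by a variant of the estimates in [4].

**Lemma 4.2.** *Under the feedback $u_i=-\kappa v_i^\perp/\|v^\perp\|_1$, we have $\dot{\mathcal G}\le-\kappa$ as long as $V>0$. In particular, this feedback reaches the consensus region by time $\rho/\kappa$. Moreover, every admissible control of the form $u_i=-\lambda_i(t)v_i^\perp$ with $\lambda_i\ge0$ satisfies*

$$\int_0^{t}|u_i|\le3\rho+a(0)\rho^2/\kappa\qquad\text{for }t\le\rho/\kappa.$$

*Proof.* We have $|x_{ij}|\le\sqrt{2NX}$ and $\|v^\perp\|_1\le\sqrt V$. The identity

$$\dot V=-\operatorname{av}_{ij}a_{ij}|v_{ij}|^2+2\operatorname{av}_i\langle v_i^\perp,u_i\rangle$$

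therefore gives $(\sqrt V)'\le-a(\sqrt{2NX})\sqrt V-\kappa$. Together with $(\sqrt X)'\le\sqrt V$, this yields $\dot{\mathcal G}\le-\kappa$. Note that $V>0$ while $\mathcal G\ge0$, and that initially $\mathcal G\le\rho$.

For the last claim, $V$ is non-increasing, and $\frac{d}{dt}|v_i^\perp|\le a(0)\sqrt V-|u_i|+\kappa$ almost everywhere. Integrate and use $|v_i^\perp(0)|\le2\rho$. ∎

The next two propositions treat small budgets. Let $(x^0,v^0)$ be the uncontrolled solution, for which $|v_i^0|\le\rho$. Let

$$\mu(v)=\min_{c\in\mathbb R^d}\|v-c\|_1$$

be the mean distance of the velocities from their geometric median. We first show that constant braking forces are robust over arbitrarily long times. The proof adapts the pseudo-conformal identity of kinetic theory [12, 17].

**Proposition 4.3.** *For $t_0\ge1$,*

$$\|v^0(t_0)-x^0(t_0)/t_0\|\le Ct_0^{-\alpha/2}. \tag{4.1}$$

*Suppose that $|c|\le\rho$ and $\|v^0(t_0)-c-\hat v\|\le\sigma\le1$. Let $\lambda>0$ and $t_1=t_0+1/\lambda$. The control equal to $0$ on $[0,t_0]$ and to $-\lambda\hat v$ on $[t_0,t_1]$ gives*

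$$\|v(t_1)-c\|\le C(\sigma+t_0^{-\alpha/2}).$$

*Proof.* Replace $(x,v)$ by $(x-ct,v-c)$. Let $g(t)=t-\frac\lambda2(t-t_0)_+^2$. On $[0,t_1]$ we have $t/2\le g\le t$, $0\le\dot g\le1$ and $u=\ddot g\hat v$, while $\dot g(t_1)=0$. The variable $q=gv-\dot gx$ satisfies

$$\dot q_i=-\operatorname{av}_ja_{ij}(q_{ij}+\dot gx_{ij})-\ddot g\,(x_i-g\hat v_i).$$

Symmetrizing in $i,j$ and completing the square, we get

$$\frac d{dt}\|q\|^2\le\tfrac14\operatorname{av}_{ij}a_{ij}|x_{ij}|^2+2|\ddot g|\,\|x-g\hat v\|\,\|q\|.$$

The interaction does not increase $\|v\|$, so $\|v\|\le C$ and $\|x\|\le C(1+t)$. Since $a(r)r^2\le a_1r^{1-\alpha}$, Jensen's inequality bounds the first term by $C(1+t)^{1-\alpha}$. With $e=\|x/g-\hat v\|$, it follows that

$$\|q(t)\|\le Ct^{1-\alpha/2}+\lambda\int_{t_0}^t\tau e(\tau)\,d\tau,\qquad t_0\le t\le t_1. \tag{4.2}$$

At $t=t_0$ this gives (4.1), and also $e(t_0)\le\sigma+Ct_0^{-\alpha/2}$.

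Now $(x/g)'=q/g^2$. Inserting (4.2) and exchanging the order of integration, we find

$$e(t)\le\sigma+Ct_0^{-\alpha/2}+4\lambda\int_{t_0}^te(\tau)\,d\tau.$$

The interval has length $1/\lambda$. So Gronwall's lemma gives $e\le C(\sigma+t_0^{-\alpha/2})$, with a constant independent of $\lambda$. Since $v(t_1)=q(t_1)/g(t_1)$, the claim follows from (4.2). ∎

Next we show that no control can save much effort by arranging encounters between agents at late times. We use a convex multiplier in the manner of Morawetz [16].

**Proposition 4.4.** *For $t_0\ge1$,*

$$\kappa T^*\ge\mu(v^0(t_0))-Ct_0^{-\alpha/4}-C\kappa e^{Ct_0}.$$

*Proof.* By Lemma 4.2, it suffices to consider an admissible control that reaches the consensus region at a time $T\le\rho/\kappa$. Switch it off afterwards. Then $\int_0^\infty\|u\|_1\le\kappa T\le\rho$, and all velocities converge to some vector $c$.

*First step: dissipation.* By the symmetry of $a_{ij}$, the interaction does not increase $\|v\|_1$. Hence $\|v\|_1\le2\rho$. Let $\chi(v)=|v|-\log(1+|v|)$, whose gradient is $v/(1+|v|)$. Since $\langle|v_j|v_i-|v_i|v_j,v_{ij}\rangle\ge0$, we have

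$$\langle\nabla\chi(v_i)-\nabla\chi(v_j),v_{ij}\rangle\ge\frac{|v_{ij}|^2}{(1+|v_i|)(1+|v_j|)}=:\mathcal D_{ij}.$$

Thus $\frac d{dt}\operatorname{av}_i\chi(v_i)\le\|u\|_1-\frac12\operatorname{av}_{ij}a_{ij}\mathcal D_{ij}$, and

$$\int_0^\infty\operatorname{av}_{ij}a_{ij}\mathcal D_{ij}\,dt\le4\rho. \tag{4.3}$$

*Second step: an almost monotone quantity.* Put $\delta=t_0^{-\alpha/4}$, $\xi_i=x_i/t$ and $\psi(\xi)=\sqrt{\delta^2+|\xi-c|^2}$. Define

$$\Phi(t)=\operatorname{av}_i\big[\psi(\xi_i)+\langle\nabla\psi(\xi_i),v_i-\xi_i\rangle\big].$$

By convexity $\Phi\le\operatorname{av}_i\psi(v_i)$, so $\limsup_{t\to\infty}\Phi\le\delta$. Using $\dot\xi_i=(v_i-\xi_i)/t$, we compute

$$\dot\Phi=\frac1t\operatorname{av}_i\langle\nabla^2\psi(\xi_i)(v_i-\xi_i),v_i-\xi_i\rangle+\operatorname{av}_i\langle\nabla\psi(\xi_i),\dot v_i\rangle.$$

The first term is nonnegative. The gradient of $\psi$ is bounded by $1$ and is $\delta^{-1}$-Lipschitz. Symmetrizing therefore gives

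$$\dot\Phi\ge-\|u\|_1-\tfrac12\operatorname{av}_{ij}a_{ij}\min\Big(2,\frac{|x_{ij}|}{\delta t}\Big)|v_{ij}|.$$

We have

$$\sup_{r\ge0}a(r)\min\Big(2,\frac r{\delta t}\Big)^2\le2a_1(\delta t)^{-1-\alpha},\qquad\operatorname{av}_{ij}(1+|v_i|)(1+|v_j|)\le(1+2\rho)^2.$$

By (4.3) and the Cauchy–Schwarz inequality, the interaction term has integral over $[t_0,\infty)$ at most $C\delta^{-1}t_0^{-\alpha/2}=C\delta$. Hence $\Phi(t_0)\le\kappa T+C\delta$.

*Third step: comparison with the free motion.* At time $t_0$,

$$\Phi\ge\|\xi-c\|_1-\|v-\xi\|_1\ge\|v-c\|_1-2\|v-\xi\|_1. \tag{4.4}$$

Write $a_{ij}v_{ij}-a_{ij}^0v_{ij}^0=a_{ij}(v_{ij}-v_{ij}^0)+(a_{ij}-a_{ij}^0)v_{ij}^0$, and use $|v^0_{ij}|\le2\rho$. Then $h=\|x-x^0\|_1+\|v-v^0\|_1$ satisfies $\dot h\le Ch+\kappa$, so $h(t_0)\le\kappa e^{Ct_0}$. Replacing $(x,v)$ by $(x^0,v^0)$ in (4.4) and using (4.1) completes the proof. ∎

*Proof of Theorem 4.1.* *First step: the reduced problem.* We choose in turn a large $t_0\ge1$, a small $\kappa_0$ and a small $\sigma$, depending only on $a,\rho,\varepsilon$. Enlarging $B$ strengthens the theorem, so we assume $B\ge3\rho+a(0)\rho^2/\kappa_0$. Let $T=\max(t_0,\rho/\kappa_0)$.

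Consider a solution in any dimension with $|v_i(0)|\le\rho$ and $\int_0^T|u_i|\le B$. The vectors $v_i-\int_0^tu_i$ solve a consensus system with weights $a_{ij}$ and forcing at most $2a(0)B$. By the maximum principle, $|v_i|\le S:=\rho+B+2a(0)BT$ on $[0,T]$. Let $\pi_r$ be the projection onto the ball of radius $r$. The solution then solves (1.1) with $p=2$, $b=(0,1)^T$ and

$$f_{ij}(z_i,z_j)=\big(v_i,\ a_{ij}\,\pi_{2S}(v_j-v_i)\big).$$

This interaction satisfies (A1) and (A2), with $L$ independent of $N,d,\theta$.

Take $\zeta_i(0)=(Mx_i(0),\pi_\rho Mv_i(0))$ and $R=B$. The map $\pi_\rho$ is $1$-Lipschitz, commutes with $O(d)$ and fixes each $v_i(0)$. So applying it preserves (3.2). If $k_0$ is large enough, then with the stated probability:

- (i) the trajectories compared in Theorem 3.4(a) and (b) have values of $\mathcal G$ within $\sigma$ of each other;
- (ii) the uncontrolled reduced velocities $\tilde v$ at time $t_0$ satisfy $\|v^0(t_0)-OQ\tilde v\|+\rho\,\omega(O)\le\sigma$, by Proposition 3.2.

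*Second step: $\kappa\ge\kappa_0$.* By Lemma 4.2, some admissible control with impulses at most $B$ reaches the consensus region by time $T$. Consider the infimum of the times $t\le T$ at which admissible reduced controls with impulses at most $B$ achieve $\mathcal G(\zeta(t))\le\sigma$. By Theorem 3.4(b) and (i), it is at most $T_B^*$.

Choose such a control $w$, with a time $t_1$ within $\varepsilon/(2\kappa)$ of this infimum. By Theorem 3.4(a), its lift gives

$$t_1\le T_B^*+\frac{\varepsilon}{2\kappa},\qquad\mathcal G(z(t_1))\le2\sigma\le\frac\varepsilon5.$$

*Third step: $\kappa\le\kappa_0$.* Let $\tilde c\in\mathbb R^k$ be a geometric median of $\tilde v$, and $c^*$ one of $v^0(t_0)$. Both can be taken of norm at most $\rho$. By (ii),

$$\mu(\tilde v)\le\operatorname{av}_i|O_iQ\tilde v_i-O_ic^*|\le\mu(v^0(t_0))+\sigma.$$

Let $\lambda=\kappa/(\mu(\tilde v)+\sigma)$ and $t_1=t_0+1/\lambda$. Let $w=0$ until time $t_0$, and $w_i=-\lambda(\tilde v_i-\tilde c)$ on $[t_0,t_1]$. This control is admissible. By (ii), its lift satisfies the hypothesis of Proposition 4.3 with $c=Q\tilde c$ and $\hat v_i=U_i(\tilde v_i-\tilde c)$. Hence

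$$\mathcal G(z(t_1))\le\|v(t_1)-c\|\le C(\sigma+t_0^{-\alpha/2})\le\frac\varepsilon5.$$

By Proposition 4.4,

$$\kappa t_1\le\kappa T^*+Ct_0^{-\alpha/4}+C\kappa_0e^{Ct_0}+2\sigma\le\kappa T^*+\frac\varepsilon2.$$

The last inequality in each of these two displays holds by the choice of $t_0$, $\kappa_0$ and $\sigma$.

*Fourth step: sparsity and the final interval.* Replace $w$ by the sparse control of Lemma 6.2. That construction commutes with the lift. For a small step size, which does not depend on the high-dimensional data, we still have $\mathcal G(z(t_1))\le\varepsilon/4$.

If $\mathcal G(z(t_1))>0$, the feedback of Lemma 4.2 makes $\mathcal G$ strictly negative within a further time $\varepsilon/(2\kappa)$. By Lemma 6.2, so does a sparse control. ∎

**Remark 4.5.** The proof also determines the minimal time for small budgets. Propositions 4.3 and 4.4 and Lemma 4.2 give

$$|\kappa T^*-\mu(v^0(t_0))|\le C(t_0^{-\alpha/4}+\kappa e^{Ct_0}).$$

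Comparing two values of $t_0$ as $\theta\to0$ shows that $\mu(v^0(t))$ tends to a limit $\mu_\infty$ at rate $t^{-\alpha/4}$. Taking $t_0$ to be a small multiple of $\log(1/\kappa)$, we obtain

$$T^*=\frac N\theta\Big(\mu_\infty+O\big((\log(N/\theta))^{-\alpha/4}\big)\Big)\qquad\text{as }\theta/N\to0,$$

uniformly in $N$ and $d$.

**Remark 4.6.** If $\theta/N$ is bounded below by a fixed constant, the third step is not needed. The bound $T_B^*+\varepsilon N/\theta$ then holds with $k_0=O(\varepsilon^{-2}(\log^2(1/\varepsilon)+s^2))$. The bound on $k_0$ that is uniform in $\theta$ is doubly exponential in a power of $1/\varepsilon$, and we do not claim that it is sharp.

## 5. How small the dimension can be

The rate $k^{-1/2}$ cannot be improved by any reduction of the initial data, even a nonlinear one. Exponential growth in the horizon cannot be avoided in Theorem 3.4 either.

**Proposition 5.1.**

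*(a) Let $d\ge N\ge4k\ge16$. There is a problem with $L=0$, $R=1$ and $K\le3$ such that $\inf\mathcal J_k-\inf\mathcal J\ge1/(2\sqrt k)$ for every reduced initial datum.*

*(b) There is an uncontrolled system with $N=L=R=1$ such that, for $\zeta(0)=Mz(0)$, we have $\Delta(z(T),\zeta(T))\ge e^T/\sqrt k$ with probability bounded below by a positive absolute constant.*

*Proof.* (a) Take $p=1$, $f_{ij}=0$, orthonormal initial states, and no penalty on controls with $\mathcal I(u)\le1$. Let the terminal cost be $\Psi_1+\Psi_2$, where

$$\Psi_1=\big(\operatorname{av}_i(|z_i|-1)^2\big)^{1/2},\qquad\Psi_2=\big(\operatorname{av}_{ij}\langle\pi_1z_i,\pi_1z_j\rangle^2\big)^{1/2}.$$

In $\mathbb R^d$ the zero control costs $N^{-1/2}$. For any configuration in $\mathbb R^k$, put $\Sigma=\operatorname{av}_i(\pi_1\zeta_i)(\pi_1\zeta_i)^T$. As in the Welch bound,

$$\Psi_2=|\Sigma|\ge\frac{\operatorname{tr}\Sigma}{\sqrt k}\ge\frac{1-2\Psi_1}{\sqrt k}.$$

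So $\Psi_1+\Psi_2\ge k^{-1/2}$.

(b) Take $\dot z=\max(-|z|,|z|-1)\,z/|z|$, with right-hand side $0$ at the origin. A unit vector $z(0)$ is an equilibrium. With probability bounded below, $|Mz(0)|\ge1+k^{-1/2}$. In that case $|\zeta(t)|-1\ge e^t/\sqrt k$. ∎

## 6. Appendix

### 6.1. Gaussian estimates

Let $\Gamma$ be an $m\times n$ matrix with independent standard Gaussian entries.

- **(G1)** [3] If $h$ is $\lambda$-Lipschitz for the Frobenius norm, then $\mathbb P(h(\Gamma)>\mathbb Eh(\Gamma)+\lambda s)\le e^{-s^2/2}$. For $r$ such functions, $\mathbb E\max_lh_l\le\max_l\mathbb Eh_l+\lambda\sqrt{2\log r}$.
- **(G2)** [10] For a fixed matrix $Z$, we have $\mathbb E|\Gamma Z|_{\rm op}\le|Z|+\sqrt m\,|Z|_{\rm op}$.
- **(G3)** [7, Theorem II.13] If $m\ge n$, all singular values of $\Gamma$ are within $\sqrt n+s$ of $\sqrt m$, with probability at least $1-2e^{-s^2/2}$.
- **(G4)** If $F$ has $q$ orthonormal columns, a direct computation gives $\mathbb E|m^{-1}F^T\Gamma^T\Gamma F-I|^2=q(q+1)/m$.

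### 6.2. Two elementary constructions

The first construction is a version of the direct rotation of Davis and Kahan [8].

**Lemma 6.1.** *Let $F,F'\in\mathbb R^{n\times q}$ with $F^TF=I$. Put $D=F'-F$ and $\nu=|F'^TF'-I|_{\rm op}$. There is $O\in O(n)$ with $|OF-F'|_{\rm op}\le\nu$ and*

$$|O\xi-\xi|\le4\big(|D^T\xi|+|D|_{\rm op}|F^T\xi|+\nu|\xi|\big)\qquad\text{for all }\xi.$$

*Proof.* The polar decomposition of $F'$ gives a matrix $\tilde F$ with orthonormal columns and $|\tilde F-F'|_{\rm op}\le\nu$. Put $\tilde D=\tilde F-F$.

Let $\Pi$ be the orthogonal projection onto $\ker\tilde F^T$. The singular value decomposition of its restriction to $\ker F^T$ gives orthonormal bases $(e_l)$ of $\ker F^T$ and $(\tilde e_l)$ of $\ker\tilde F^T$, with $\Pi e_l=s_l\tilde e_l$ and $0\le s_l\le1$. Define $OF=\tilde F$ and $Oe_l=\tilde e_l$. For $\eta=\sum_l\eta_le_l$,

$$|O\eta-\eta|^2=2\sum_l(1-s_l)\eta_l^2\le2\sum_l(1-s_l^2)\eta_l^2=2|\tilde F^T\eta|^2=2|\tilde D^T\eta|^2.$$

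Apply this to $\eta=\xi-FF^T\xi$, and use $(O-I)F=\tilde D$. We obtain

$$|O\xi-\xi|\le\sqrt2\,|\tilde D^T\xi|+(1+\sqrt2)|\tilde D|_{\rm op}|F^T\xi|.$$

The claim follows from $|\tilde D-D|_{\rm op}\le\nu$. ∎

The second is the standard chattering approximation.

**Lemma 6.2.** *Every admissible trajectory of (0.1) on $[0,t_1]$ is a uniform limit of trajectories with sparse, piecewise constant, admissible controls. The rate depends only on $a$, $\theta$, $t_1$ and a bound on the initial speeds.*

*Proof.* Divide $[0,t_1]$ into intervals of length $h$. On each interval $H$, serve the agents in turn. Apply to agent $i$ a force of size $\theta$ in the direction of $\int_Hu_i$, for the time $|\int_Hu_i|/\theta$. These times add up to at most $h$.

The primitives of the old and new controls differ by at most $2\theta h$. Along both trajectories the speeds are at most $\max_i|v_i(0)|+\theta t_1$, and the vector field is Lipschitz on that set. Gronwall's lemma gives an error $O(h)$. ∎
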